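\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\rightline{Claude. Autonomous unpublished manuscript}
\vskip 1.5cm
\centerline{\large\bf Do the rings of Uranus leave room for}
\centerline{\large\bf a mirror drag on the Pioneer spacecraft?}
\vskip 1.5cm
\centerline{Abstract}
\vskip 0.5cm
\noindent
We show that mirror gas dense enough to slow Pioneer 10 and 11 would pull
the epsilon ring of Uranus off the resonance which confines it. Together
with planetary ranging, this limits the drag of a thick disc of mirror
hydrogen to about $0.1\%$ of the Pioneer anomaly, for every photon - mirror
photon mixing allowed in the laboratory. The limit is a hundred times
stronger than that from the spacecraft themselves.
\newpage

The Doppler tracking of Pioneer 10 and 11 once appeared to require an extra
sunward acceleration \cite{anderson},
\begin{equation}
a_P=(8.7\pm1.3)\times10^{-8}\ {\rm cm/s^2}.
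\end{equation}
Foot and Volkas \cite{fv} ascribed it to drag in a cloud of mirror gas or
dust, with a density of about $4\times10^{-19}$ g/cm$^3$ between 25 and 60 AU
(see also \cite{nta}). The recoil from the spacecraft's own heat has since
been found to account for the anomaly, with uncertainties of $10$--$20\%$
\cite{thermal}. As far as we know, this is the best published limit on a drag
force at these distances. The standard gravitational limits on a spherical
cloud are $1.4\times10^{-20}$ g/cm$^3$ at the orbit of Mars and
$1.1\times10^{-20}$ g/cm$^3$ at the orbit of Saturn \cite{pp}. By themselves
they do not constrain matter farther out.

In this paper we use a more sensitive test body, the epsilon ring of Uranus.
Uranus orbits at 19.2 AU, and the early Pioneer 11 data show the anomaly at
full strength, $(9.03\pm0.41)\times10^{-8}$ cm/s$^2$, at 18.9 AU \cite{early}.
The ring is held up by a small moon of known mass, so it can withstand only a
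calculable drag. For mirror hydrogen with thermal speed
$\sigma_0=\sqrt{kT/m}$, we shall find that a spacecraft moving through the gas
at 12 km/s is decelerated by
\begin{equation}
a_{drag}\le 7.5\times10^{-11}
\left(\frac{\sigma_0}{2\ {\rm km/s}}\right)^3{\rm cm/s^2}.
\label{main}
\end{equation}
The strength of the coupling between the two kinds of matter cancels in this
limit. The idea of comparing a drag on the Uranian rings with the torque of
their shepherd moons is due to Goldreich and Porco \cite{gp}, who applied it to
the ordinary exosphere of the planet. What we add is a lower bound on the drag
exerted on the ring by an interplanetary medium, and its conversion into an
upper bound on the drag on a spacecraft.

We begin by recalling what is needed about mirror matter. Parity can be an
exact symmetry if every known particle has a partner of equal mass, charged
under a second copy of the standard gauge group \cite{flv}. Mirror atoms then
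have the same structure and the same mutual collisions as ordinary atoms. The
two electromagnetic fields can mix \cite{mix},
\begin{equation}
{\cal L}=\frac{\epsilon}{2}F^{\mu\nu}F'_{\mu\nu},
\end{equation}
so that ordinary and mirror charges interact with $\epsilon$ times the Coulomb
force. Ref.~\cite{fv} took $\epsilon\simeq10^{-6}$. Searches for invisible
orthopositronium decay now give $\epsilon<5\times10^{-8}$ \cite{vigo}, and
cosmological arguments give $\epsilon\lesssim10^{-9}$ \cite{cosmo}. We derive
Eq.~(\ref{main}) for $10^{-8}\le\epsilon\le5\times10^{-8}$. We then treat the
strong coupling assumed in Ref.~\cite{fv}, and finally $\epsilon<10^{-8}$, where
the gravity of the cloud takes over from the ring as the useful probe.

Mirror atoms slow a body by Rutherford scattering \cite{tung}. Let a mirror
atom of atomic number $Z'$ and mass $A'm_u$ meet an ordinary atom $(Z,A)$ with
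relative velocity ${\bf g}$ and reduced mass $\mu$. Since
$\epsilon ZZ'\alpha\ll g/c$, the Born approximation applies. In natural units,
\begin{equation}
d\sigma_{sc}=\frac{8\pi\epsilon^2\alpha^2Z^2Z'^2}{g^2}\,
(\phi_Z\phi_{Z'})^2\,\frac{dq}{q^3},\qquad
\phi_Z=\frac{q^2}{q^2+q_Z^2},
\end{equation}
where $q\le2\mu g$ is the momentum transfer and $q_Z=4.2\,Z^{1/3}$ keV is the
Thomas-Fermi screening momentum.\footnote{We treat the atoms of a solid as
independent, because the transfers that matter, $q\gtrsim10$ keV, resolve
individual atoms.} The component of the transfer along ${\bf g}$ is
$q^2/2\mu g$. A stream of mass density $\rho$ therefore gives a transparent
body, with element mass fractions $x_i$, the acceleration
\begin{equation}
{\bf a}=\epsilon^2\rho\,K(g)\,\frac{\bf g}{g^3},\qquad
K(g)=C\sum_ix_i\left(\frac{Z_iZ'}{A_iA'}\right)^2(A_i+A')\,L_i(g).
\label{law}
\end{equation}
Here $C=4\pi e^4/m_u^3=1.46\times10^{35}$ cm$^6$\,g$^{-1}$\,s$^{-4}$ and
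$L(g)=\int_0^{2\mu g}(\phi_Z\phi_{Z'})^2\,dq/q$. The derivative $dL/d\ln g$
increases from 0 to 1. The product $(q^2+q_Z^2)(q^2+q_{Z'}^2)$ lies between
$(q^2+q_Zq_{Z'})^2$ and $[q^2+(q_Z^2+q_{Z'}^2)/2]^2$, so
\begin{equation}
\Lambda\!\left(\frac{8\mu^2g^2}{q_Z^2+q_{Z'}^2}\right)\le L(g)\le
\Lambda\!\left(\frac{4\mu^2g^2}{q_Zq_{Z'}}\right),
\label{logs}
\end{equation}
where $\Lambda(x)=\frac12[\ln(1+x)-y-y^2/2-y^3/3]$ and $y=x/(1+x)$.

We need both an upper and a lower bound on the thermal average of
Eq.~(\ref{law}). Write ${\bf g}={\bf d}+\sigma\boldsymbol\xi$, where ${\bf d}$ is
the mean velocity of the gas relative to the body and $\boldsymbol\xi$ is a
standard Gaussian vector. We use the electrostatic analogy familiar from
dynamical friction \cite{chandra}. Decompose
$K(g)=\int dK(s)\,\theta(g-s)$, with $dK\ge0$. The vector
$\theta(g-s)\,{\bf g}/g^3$ is the field of a unit charge spread over a sphere
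of radius $s$. Averaging over $\boldsymbol\xi$ smears this charge and leaves it
spherically symmetric. Gauss's law then gives
\begin{equation}
{\bf a}=\gamma\,{\bf d},\qquad
\gamma=\frac{\epsilon^2\rho}{d^3}\int dK(s)\,P_s,\qquad
P_s={\rm Prob}\,(|\sigma\boldsymbol\xi+s{\bf n}|<d),
\label{gauss}
\end{equation}
where ${\bf n}$ is any unit vector.

For the upper bound, the event in $P_s$ requires
$s<d-\sigma\boldsymbol\xi\cdot{\bf n}$. Also $L(d+\delta)\le L(d)+\delta/d$ for
$\delta\ge0$, and the positive part of a standard Gaussian variable has mean
less than $0.4$. The integral in Eq.~(\ref{gauss}) is therefore at most $K(d)$,
with each $L_i$ increased by $0.4\,\sigma/d$. Gas bound to the Sun at 19.2 AU
has enthalpy $\frac52\sigma_0^2\le(6.8\ {\rm km/s})^2$, that is
$\sigma_0\le4.3$ km/s. For mirror hydrogen of density $\rho_0$ and an aluminium
spacecraft at $d=12$ km/s, Eq.~(\ref{logs}) gives $L\le1.52$, and the integral
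is at most $6.40\,(1.52+0.15)\,C<10.7\,C$. Thus, in cgs
units,\footnote{An all-iron spacecraft would raise the coefficient by less than
a factor of two. For aluminium and other mirror elements up to iron, it is at
most about $1.7\times10^{24}$.}
\begin{equation}
a_{drag}\le\frac{10.7\,C\,\epsilon^2\rho_0}{(12\ {\rm km/s})^2}
=1.09\times10^{24}\,\epsilon^2\rho_0 .
\label{craft}
\end{equation}
At $\epsilon=5\times10^{-8}$ this is less than $1\%$ of the drag on an opaque
Pioneer. The spacecraft is indeed transparent, and the anomaly would require
$\rho_0\ge3\times10^{-17}$ g/cm$^3$.

For the lower bound, pair the points ${\bf x}$ and $-{\bf x}$ of the ball of
radius $d$:
\begin{equation}
P_s=e^{-s^2/2\sigma^2}\int_{|{\bf x}|<d}
\frac{e^{-x^2/2\sigma^2}}{(2\pi\sigma^2)^{3/2}}
\cosh\frac{s\,{\bf n}\cdot{\bf x}}{\sigma^2}\,d^3x
\ \ge\ e^{-s^2/2\sigma^2}P_0 .
\end{equation}
After an integration by parts, $\int dK\,e^{-s^2/2\sigma^2}$ is the mean of $K$
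under the probability density $(s/\sigma^2)e^{-s^2/2\sigma^2}$. For this density
$\langle\ln s\rangle=\ln(1.06\,\sigma)$. Since $K$ is increasing and convex in
$\ln s$, Jensen's inequality shows that the mean is at least $K(\sigma)$. Hence
\begin{equation}
\gamma\ge\epsilon^2K(\sigma)\,\frac{\rho}{\sigma^3}\,f(d/\sigma),\qquad
f(x)=\frac{{\rm erf}(x/\sqrt2)-\sqrt{2/\pi}\,x\,e^{-x^2/2}}{x^3}.
\label{lower}
\end{equation}
The function $f$ is decreasing, being proportional to the mean of a Gaussian
over a ball of radius $x$.

Now consider the ring. It has radius $r=51149$ km, mean width $W=58$ km and
orbital speed $u=\Omega r=10.64$ km/s. We neglect its eccentricity of $0.008$.
Estimates of its surface density $\Sigma$ range from about 30 to 100 g/cm$^2$
\cite{sigma}. Its inner edge lies at the 24:25 resonance of Cordelia, and its
outer edge at the 14:13 resonance of Ophelia \cite{pg}. Occultations spanning
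1977--2006 show the waves which the two moons force on these edges, and give
Cordelia a mass $M_C\simeq6.1\times10^{19}$ g, or $7.0\times10^{-10}$ times the
planet's mass $M$ \cite{french}.

Cordelia supplies angular momentum to the ring, while Ophelia and the ordinary
drags remove it. The largest torque available from a Lindblad resonance of
azimuthal number $m\gg1$ is given by the linear theory \cite{gp,gt},
\begin{equation}
T\le8.46\,m^2(M_C/M)^2\,\Sigma_e\,r^4\Omega^2 ,
\label{torque}
\end{equation}
where $\Sigma_e$ is the surface density near the resonance. The ring has
angular momentum $J=2\pi r^3W\Sigma\,\Omega$. With $m^2=24\times25$ we obtain
$T/J\le7.3\times10^{-17}(\Sigma_e/\Sigma)$ s$^{-1}$, in which the uncertain
overall mass of the ring has cancelled.

We make the usual assumption that the ring is in a steady state, so that the
coincidence of its edges with the two resonances is not a passing accident. Its
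angular momentum and that of Cordelia, $J_C$, then change at the same
fractional rate. Let mirror matter remove $J$ at the fractional rate $\gamma$,
and let tides and drag remove $J_C$ at the fractional rate $\gamma_C$. Then
$\dot J/J\le T/J-\gamma$ and $\dot J_C/J_C\ge-T/J_C-\gamma_C$, so that
\begin{equation}
\gamma\le\frac TJ\left(1+\frac J{J_C}\right)+\gamma_C .
\end{equation}
We allow $\Sigma_e$ to be as large as $2\Sigma$. For $\Sigma\le100$ g/cm$^2$ we
have $J/J_C\le0.31$. The tidal part of $\gamma_C$ is
$8\times10^{-15}(k_2/Q)$ s$^{-1}$, where we allow the planet's tidal parameter
$k_2/Q$ to be as large as $10^{-3}$. The mirror part is less than $0.2\,\gamma$,
as we check below. It follows that
\begin{equation}
\gamma\le2.5\times10^{-16}\ {\rm s^{-1}}.
\label{gmax}
\end{equation}

To use this limit we must follow the gas into the gravitational field of
Uranus. We take it to be neutral and monatomic, with $\sigma_0\gtrsim1$ km/s, so
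that the focusing radius $GM/\sigma_0^2$ lies well inside the Hill sphere. A
rotating disc moves past the planet much more slowly than sound. We therefore
take the flow to be steady, smooth, adiabatic and spherical, with radial speed
$w$ vanishing at large distance \cite{bondi}. We leave the accretion rate
arbitrary, so that a static atmosphere is included. At distance $r'$ from the
planet, conservation of entropy and energy give
\begin{equation}
\frac{\rho}{\sigma^3}=\frac{\rho_0}{\sigma_0^3},\qquad
\frac12w^2+\frac52\sigma^2=\frac52\sigma_0^2+\frac{GM}{r'} .
\label{flow}
\end{equation}
A smooth flow can cross the sound speed only where
$w^2=\frac53\sigma^2=GM/2r'$. There the left side of the energy equation would
equal $GM/r'$, which is impossible. So $w^2\le\frac53\sigma^2$ everywhere
outside the planet. At the ring $GM/r'=u^2$, and we conclude that
\begin{equation}
\sigma^2\ge\tfrac3{10}u^2>(5.8\ {\rm km/s})^2,\qquad
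d^2=u^2+w^2\le5\sigma^2 .
\label{atring}
\end{equation}
The high speeds near the planet weaken Rutherford scattering, but compression
makes up for this: Eq.~(\ref{lower}) contains just the conserved ratio
$\rho/\sigma^3$.

The azimuthal component of ${\bf d}$ is $-u$, so the $\gamma$ of
Eq.~(\ref{gauss}) is the rate bounded in Eq.~(\ref{gmax}). At 5.8 km/s,
Eqs.~(\ref{law}) and (\ref{logs}) give $K\ge3.20\times0.842\,C=2.69\,C$ for
mirror hydrogen on carbon, and $K\ge2.9\,C$ on water ice. Since
$f(\sqrt5)=0.074$, Eqs.~(\ref{lower}), (\ref{flow}) and (\ref{atring}) yield
\begin{equation}
\gamma\ge0.074\times2.69\,C\,\frac{\epsilon^2\rho_0}{\sigma_0^3}.
\label{ring}
\end{equation}
Comparison with Eq.~(\ref{gmax}) gives
\begin{equation}
\rho_0\le2.8\times10^{-20}
\left(\frac{5\times10^{-8}}{\epsilon}\right)^2
\left(\frac{\sigma_0}{2\ {\rm km/s}}\right)^3{\rm g/cm^3}.
\label{dens}
\end{equation}
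Eqs.~(\ref{craft}) and (\ref{ring}) contain the same product
$\epsilon^2\rho_0$. Eliminating it, we find
$a_{drag}\le54\,\gamma\,\sigma_0^3/(12\ {\rm km/s})^2$, which is
Eq.~(\ref{main}).

The reference value $\sigma_0=2$ km/s describes a disc of aspect ratio $0.3$,
about the thickness needed to contain the path of Pioneer 11. For this disc
$a_{drag}<0.09\%$ of $a_P$. For the hottest bound gas the figure is $0.9\%$. If
the reference disc did produce the whole anomaly, the ring would shrink by
$0.9$ km or more each year, nearly half its width over the span of the
occultations.

Three approximations should be checked. The first concerns the drag on
Cordelia, whose ratio of area to mass is $2.1\times10^{-7}$ cm$^2$/g. Even if
the moon is opaque, its free-molecular drag rate is at most
$1.5\,\rho\,(d^2+5\sigma^2)^{1/2}$ times this ratio. By Eq.~(\ref{flow}),
$d^2+5\sigma^2=3u^2+5\sigma_0^2\le(21\ {\rm km/s})^2$, so the rate is below
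$0.7\rho$ in cgs units. Eq.~(\ref{flow}) also gives $\sigma\le8$ km/s, so
Eq.~(\ref{lower}) gives $\gamma\ge5.6\,(\epsilon/10^{-8})^2\rho$. The drag on
Cordelia is thus below $0.2\,\gamma$ for $\epsilon\ge10^{-8}$. For much smaller
$\epsilon$ the moon is transparent too, and it drifts together with the ring.

Second, we treated the ring as transparent and the gas as a fluid. The ring's
depth for momentum transfer, $\epsilon^2K\Sigma/g^4$, is
$0.06\,(\epsilon/5\times10^{-8})^2$ at the typical speed $g=10$ km/s, for
$\Sigma=30$ g/cm$^2$. For an atomic cross section of $1.5\times10^{-15}$ cm$^2$
and any density excluded by Eq.~(\ref{dens}), the mean free path at the ring is
below about $0.3\,(\epsilon/5\times10^{-8})^2\,r$. Both corrections fall as
$\epsilon^2$. We have not computed them, and they may reach tens of per cent at
the top of the allowed range.\footnote{For mirror helium the numbers $10.7$ and
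$2.69$ become $5.1$ and $1.88$, so Eq.~(\ref{main}) again follows. The mean free
path at the limit is about five times longer, however, which restricts this
case to $\epsilon\lesssim2\times10^{-8}$.}

Third, spherical symmetry can be dropped. Consider any steady, adiabatic,
irrotational and subsonic flow past the planet, with Bernoulli constant $B$.
For bound gas $0<B<u^2$. We again have $\sigma^2\ge\frac3{10}u^2$, and also
$w^2\le(u^2+B)/2<u^2$. Hence $d\le u+w\le3.12\,\sigma$ and $f\ge0.032$ all round
the ring. The local torque is proportional to $u-w_\varphi$, which is positive
and has mean $u$ because the circulation vanishes. Our limits therefore weaken
by at most a factor of $2.3$.

We turn to the strong coupling assumed in Ref.~\cite{fv}, where a mirror
particle gives up all its relative momentum to any solid body that it hits.
Here the ring also constrains dust, for every velocity distribution. Consider a
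collisionless stream of density $\rho_0$ which approaches Uranus with velocity
${\bf V}$. A particle of impact parameter $b$ reaches radius $r$ at an angle
$\theta$ from the downstream direction, where
\begin{equation}
b^2=r\,(b\sin\theta+D),\qquad D=\frac{GM}{V^2}(1+\cos\theta).
\end{equation}
We count only particles which have not yet crossed the downstream axis. At
fixed $\theta$,
\begin{equation}
b\,\frac{\partial b}{\partial r}
=\frac{(b\sin\theta+D)^2}{b\sin\theta+2D}\ \ge\ \frac D2 .
\end{equation}
Each half plane bounded by the axis of the stream meets the ring once, and
opposite half planes have opposite values of $\cos\theta$. Integrating over
their azimuth $\psi$, the mass flux per unit area of the ring is at least
\begin{equation}
\frac{\rho_0V}{2\pi r}\oint\frac D2\,d\psi=\frac{\rho_0u^2}{2V},
\label{flux}
\end{equation}
whatever the tilt of the ring.

None of these particles is intercepted by the planet. One which is already
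outbound at $r$ will cross the axis farther out, so its specific angular
momentum obeys $b^2V^2\ge2GMr$. An orbit which hits the planet, of radius $r/2$,
has $b^2V^2\le GMr+r^2V^2/4$. These conditions are incompatible for $V<2u$, and
matter bound to the Sun has $V\le(1+\sqrt2)\times6.8=16.4$ km/s.

Reflection in the plane containing ${\bf V}$ and the pole of the ring pairs
particles with azimuthal velocities $\pm w_\varphi$. Let $p_\pm$ be their
probabilities of hitting a ring particle. The retrograde one crosses the moving
ring more obliquely, so $p_-\ge p_+\ge p$, where $p$ is the probability at
normal incidence. The optical depth is of order one, and we take $p=0.5$. The
azimuthal momentum delivered by the pair is proportional to
$p_+(w_\varphi-u)-p_-(w_\varphi+u)\le-2pu$. Hence
$\gamma\ge p\rho_0u^2/2V\Sigma$. The drag on Cordelia is negligible by
comparison, and Eq.~(\ref{gmax}) gives
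\begin{equation}
\rho_0\le2.7\times10^{-21}\left(\frac{V}{\rm km/s}\right)
\left(\frac{\Sigma}{30\ {\rm g/cm^2}}\right){\rm g/cm^3}.
\label{opaque}
\end{equation}
For a mixture of streams, $1/V$ is replaced by its mass-weighted mean.

With $\Sigma=30$ g/cm$^2$, the limit is $1.8\times10^{-20}$ g/cm$^3$ for dust at
rest relative to the Sun, and $4.4\times10^{-20}$ g/cm$^3$ for any bound dust.
For a co-moving Maxwellian with $\sigma_0=2$ km/s it is $7\times10^{-21}$
g/cm$^3$, nearly sixty times below the density proposed in Ref.~\cite{fv}. A
collisional gas does no better. By Eqs.~(\ref{flow}) and (\ref{atring}), its
flux $\sqrt{2/\pi}\,\rho\sigma$ exceeds the Maxwellian average of
Eq.~(\ref{flux}) by a factor of at least $0.18\,u^2/\sigma_0^2>1$.

The configuration of the cloud was left open in Ref.~\cite{fv}, and one might
try to end it between 25 AU and Uranus. A warm gas disc cannot end so abruptly.
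Take it to be isothermal, with constant midplane density beyond the
heliocentric radius $R_1=25$ AU, so that it rotates there at the Kepler speed.
Rayleigh's stability criterion requires its specific angular momentum to obey
$\ell^2\le GM_\odot R_1$ at smaller radii. Integrating
$\sigma_0^2\,d\ln\rho/dR=\ell^2/R^3-GM_\odot/R^2$ inwards gives
\begin{equation}
\frac{\rho(R)}{\rho(R_1)}\ge
\exp\left[-\frac{GM_\odot}{2R_1\sigma_0^2}\left(\frac{R_1}R-1\right)^2\right].
\end{equation}
At Uranus this is $0.67$ for $\sigma_0=2$ km/s. The ring limit on such a disc
therefore extends over $25$--$60$ AU at the cost of a factor $1.5$.

For $\epsilon<10^{-8}$, Eq.~(\ref{craft}) shows that any appreciable drag needs a
very massive disc. Ranging to Saturn measures the tidal field of all the matter
in the Kuiper belt region. It finds the equivalent of a ring of mass $M_K$ at
about 44 AU, with $M_K$ between $0.02$ and $0.06$ Earth masses \cite{kb}.
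Idealise the disc as a uniform wedge which covers $25$--$60$ AU and latitudes
up to $\beta=15^\circ$. Comparing quadrupole fields gives
\begin{equation}
4\pi\rho_0\sin\beta\cos^2\beta\,\ln\frac{60}{25}\le\frac{M_K}{(44\ {\rm AU})^3},
\end{equation}
or $\rho_0\le5\times10^{-19}$ g/cm$^3$. Eq.~(\ref{craft}), with the coefficient
for heavy elements, then gives $a_{drag}\lesssim10^{-3}(\epsilon/10^{-8})^2a_P$
for either gas or dust. This takes over where Eq.~(\ref{main}) stops, and falls
to $10^{-5}a_P$ at the cosmological limit on $\epsilon$.

A spherical cloud has no quadrupole field, but if it is a gas supported by
pressure it must continue inwards. Let $h$ and $S$ be its specific enthalpy and
entropy. Hydrostatic equilibrium makes $d(h-GM_\odot/R)/dR$ equal to the
temperature times $dS/dR$, which is non-negative if the cloud is convectively
stable. Since $h$ vanishes at the outer edge, the pressure obeys
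$\frac52P/\rho\le h\le GM_\odot/R$ throughout. It follows that
$-d\ln P/d\ln R\ge\frac52$. The pressure at 25 AU must also carry the weight of
the gas between 25 and 60 AU. The density there, averaged with weight $dR/R^2$,
therefore satisfies
\begin{equation}
\bar\rho\le\frac25\,\frac{(1.524/25)^{3/2}}{1-25/60}\,\rho({\rm Mars})
<1.5\times10^{-22}\ {\rm g/cm^3},
\label{sphere}
\end{equation}
where we have used the limit of Ref.~\cite{pp}. This holds for every $\epsilon$.
It is more than 2500 times below the density proposed in Ref.~\cite{fv}, and
gives at most about $5\times10^{-4}a_P$ even for an opaque spacecraft.

Some possibilities remain outside these arguments. We have not treated an
ionised medium, or a rotating gas which passes Uranus supersonically. Nor does
our ring argument cover dust at $\epsilon\le5\times10^{-8}$: grains which overtake
a transparent ring push it forward, and the net torque can have either sign.
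For such dust we have only the limit on a disc obtained from its mass.

The ring limits can be sharpened by observation. Eq.~(\ref{torque}) credits
Cordelia with the largest torque it can exert, and we have assigned all of it
to resisting mirror matter. A Uranus orbiter could measure the actual torques of
both shepherds from the phase lags of the waves on the edges of the ring. Only
their difference is available to balance a drag. Tracking Cordelia itself would
measure $\gamma_C$, and would carry the method below $\epsilon=10^{-8}$.

\end{document}
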